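# Smoothness of potential densities and scale functions for arbitrary Lévy measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Döring and Savov located the points at which the potential density of a subordinator with drift fails to be $k$ times differentiable. They assumed that the Blumenthal–Getoor index is less than one and that the atoms of the Lévy measure accumulate only at zero. We remove both assumptions and compute the jumps of the derivatives. This follows from a local theorem, valid for every Lévy measure, that also covers singularities of higher order. The same method settles Doney's conjecture on the smoothness of scale functions. The conjecture is true for processes of bounded variation and for processes with a Gaussian component. In the remaining case both of its implications are false, and we prove the optimal replacements.

## 1. Introduction

### 1.1 Setting

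Let $q\ge0$, let $\Pi$ be a Lévy measure on $(0,\infty)$, and put $\bar\Pi(x)=\Pi((x,\infty))$. A hat denotes the Laplace transform. We study the function $F$ on $[0,\infty)$ with $\hat F(s)=1/\Psi(s)$ for large $s$, in four cases.

**(Sub)** For a subordinator with drift $\delta>0$,
$$\Psi(s)=q+\delta s+\int(1-e^{-sy})\,\Pi(dy).$$
Here $F=u$ is the $q$-potential density. It is bounded and continuous on $[0,\infty)$; see [2, Ch. III] and [4].

In the other three cases
$$\Psi(s)=-q+bs+\tfrac12\sigma^2s^2+\int(e^{-sy}-1+sy1_{\{y<1\}})\,\Pi(dy).$$
Here $F=W$ is the $q$-scale function of a spectrally negative Lévy process. It is continuous and nondecreasing on $[0,\infty)$; see [6]. The cases are:

- **(BV)** bounded variation, so that $\Psi(s)=-q+\delta s-\int(1-e^{-sy})\Pi(dy)$, with $\delta>0$;
- **(Gau)** $\sigma>0$;
- **(UV)** $\sigma=0$ and $\int_0^1y\,\Pi(dy)=\infty$.

We use the following constants.

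| Case | $\tau$ | $r$ | $a$ |
|---|---|---|---|
| (Sub) | $+1$ | $1$ | $\delta$ |
| (BV) | $-1$ | $1$ | $\delta$ |
| (Gau) | $-1$ | $2$ | $\sigma^2/2$ |
| (UV) | $-1$ | not used | not used |

Write $\Pi=\Pi_{\rm at}+\Pi_c$ for the decomposition into atomic and non-atomic parts. Let $G$ be the set of atoms. Let $G_k$ be the set of sums of between $1$ and $k$ elements of $G$, with repetitions allowed, and put $G_0=\emptyset$. Closures are taken in $(0,\infty)$. The Blumenthal–Getoor index is $\beta=\inf\{\gamma>0:\int_0^1y^\gamma\Pi(dy)<\infty\}$.

As usual, "$m$ times differentiable at $x$" means that $F^{(m-1)}$ exists near $x$ and is differentiable at $x$. We write $[F^{(m)}](x)$ for the right derivative minus the left derivative of $F^{(m-1)}$ at $x$.

### 1.2 Previous results

The main result of Döring and Savov [4, Theorems 2 and 3] is the following. *Suppose that $\beta<1$, that $G$ accumulates at most at $0$, and that $\bar\Pi_c\in C^\infty(0,\infty)$. Then $u$ is $k$ times differentiable at $x$ if and only if $x\notin G_k$.*

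They remark that $k$ derivatives of $\bar\Pi_c$ suffice, and they treat $k=1$ without restrictions. They leave three problems open:

- to remove the hypothesis $\beta<1$ [4, §4.2];
- to treat higher-order singularities of $\bar\Pi$ [4, §2.2];
- to decide whether $u'$ vanishes at infinity when the mean is infinite [4, after Theorem 6].

For global smoothness, Doney's conjecture [6, Conjecture 3.13] asserts that for $k\ge0$,
$$\bar\Pi\in C^k(0,\infty)\iff
\begin{cases}
W\in C^{k+1}(0,\infty)&\text{in (BV)},\\
W\in C^{k+2}(0,\infty)&\text{in (UV)},\\
W\in C^{k+3}(0,\infty)&\text{in (Gau)}.
\end{cases}$$

Chan, Kyprianou and Savov [3] proved the (Gau) statement when $\beta<2$. They proved the (BV) statement for $k\ge1$ when $\Pi$ has a density that is $O(y^{-1-\alpha})$ at $0$ for some $\alpha<1$. Their renewal theorem gives the analogue for $u$ under the same bound. The case $k=0$ is known without restrictions in (Sub) and (BV); see [3, 4]. Behme, Oechsler and Schilling [1] obtained smoothness results in (UV) under additional conditions at the origin. To our knowledge, these are the best previous results.

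### 1.3 New results

**Theorem 1 (arbitrary atoms, no index condition).** *In case (Sub), let $k\ge1$ and suppose only that $\bar\Pi_c\in C^{k-1}(0,\infty)$. Then, for $x>0$,*
$$u\text{ is }k\text{ times differentiable at }x\iff x\notin G_k\cup\overline{G_{k-1}}.$$
*If $x\notin\overline{G_{k-1}}$, then $u$ is $C^{k-1}$ near $x$ and*
$$[u^{(k)}](x)=\delta^{-k-1}\,\Pi_{\rm at}^{*k}(\{x\}).$$

*More generally, in cases (Sub), (BV) and (Gau), put $m_k=r(k+1)-1$ and suppose that $\bar\Pi_c\in C^{r(k-1)}(0,\infty)$. Then $F$ is $m_k$ times differentiable at $x$ if and only if $x\notin G_k\cup\overline{G_{k-1}}$. For $x\notin\overline{G_{k-1}}$ we have $[F^{(m_k)}](x)=\tau^ka^{-k-1}\Pi_{\rm at}^{*k}(\{x\})$.*

If $G$ accumulates only at $0$, then every $G_k$ is closed, and we recover the criterion of [4], now also for $\beta=1$. For instance, $\Pi=\sum_{j\ge1}2^jj^{-2}\mathbf e_{2^{-j}}$ has $\beta=1$, where $\mathbf e_y$ is the Dirac mass at $y$. For this measure, $u^{(k)}$ fails to exist at $x\in(0,1)$ exactly when $x$ has a finite binary expansion with at most $k$ ones.

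For general $G$ the closure is needed. If $\Pi$ is purely atomic with $G=\{1+1/j:j\ge1\}$, then $1$ lies in no $G_k$, but $u$ is not twice differentiable at $1$.

Theorem 1 is a special case of a result for all Lévy measures. Fix any splitting $\Pi=\nu+\kappa$ into nonnegative measures; $\kappa=0$ is always allowed. Let $D$ denote the distributional derivative. For $y>0$ define
$$\rho(y)=\sup\{j\ge0: D^j\nu\text{ is a signed Radon measure near }y\}\in\{0,1,\dots,\infty\}.$$
When $\rho(y)<\infty$, put $\Delta(y)=(D^{\rho(y)}\nu)(\{y\})$.

At an atom of $\nu$ we have $\rho=0$, and $\Delta$ is the mass of the atom. If $\nu$ has a piecewise smooth density whose $j$th derivative is the first to jump at $y$, then $\rho(y)=j+1$ and $\Delta(y)$ is that jump.

A *decomposition* of $x$ is an ordered tuple $\mathbf y=(y_1,\dots,y_n)$ of positive numbers with sum $x$, of any length $n\ge1$. Its *weight* is
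$$w(\mathbf y)=r(n+1)-1+\sum_{i=1}^n\rho(y_i).$$

**Theorem 2 (singularities of all orders).** *In cases (Sub), (BV) and (Gau), let $m\ge2r-1$ be an integer and let $\bar\kappa\in C^{m-2r+1}(0,\infty)$. Suppose that every decomposition of $x>0$ has weight at least $m$. Then the sum*
$$J_m(x)=\sum_{n\ge1}\frac{\tau^n}{a^{n+1}}\sum_{\substack{y_1+\dots+y_n=x\\ w(\mathbf y)=m}}\Delta(y_1)\cdots\Delta(y_n)$$
*converges absolutely. Near $x$ we have $F=F_1+F_2$, where $F_1$ is $C^m$ and $D^{m+1}F_2$ is a signed measure with mass $J_m(x)$ at $x$.*

*Consequently $F$ is $C^{m-1}$ near $x$, and $[F^{(m)}](x)$ exists and equals $J_m(x)$. In particular, $F$ is $m$ times differentiable at $x$ if and only if $J_m(x)=0$.*

**Theorem 3 (Doney's conjecture).** *Let $k\ge0$ and $0<\xi\le\infty$.*

1. *In (Sub) and (BV): $\ \bar\Pi\in C^k(0,\xi)\iff F\in C^{k+1}(0,\xi)$.*
2. *In (Gau): $\ \bar\Pi\in C^k(0,\xi)\iff W\in C^{k+3}(0,\xi)$.*
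3. *In (UV): $\ W\in C^{k+3}(0,\xi)\Longrightarrow\bar\Pi\in C^k(0,\xi)\Longrightarrow W\in C^{k+1}(0,\xi)$.*
4. *Both implications in part 3 are optimal. For every $k$ and $q$ there is a (UV) process with $\bar\Pi\in C^k(0,\infty)$ and $W\notin C^{k+2}(0,\infty)$. There is another with $W\in C^{k+2}(0,\infty)$ and $\bar\Pi\notin C^k(0,\infty)$.*

*In particular, in all four cases, $F\in C^\infty(0,\infty)$ if and only if $\bar\Pi\in C^\infty(0,\infty)$.*

**Theorem 4.** *In case (Sub), both one-sided derivatives of $u$ tend to $0$ at infinity.*

In [4], the last statement was proved for $q=0$, $\beta<1$ and finite mean.

**Method.** The expansions in [3, 4] use convolution powers of the tail, or the integrated tail, of $\Pi$. The index conditions there ensure that high powers are smooth. We expand only in the jumps larger than a threshold of order $\varepsilon$, which gives a locally finite series. For finite Lévy measures such series appear in [1, §3.1].

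The small jumps are handled by Lemma 2. It shows that, whatever their law, they contribute a function that is $C^j$ beyond $2j\varepsilon$. Its proof uses a logarithmic contour, a device borrowed from the theory of eventually differentiable semigroups [7, §2.4].

## 2. Small and large jumps

### 2.1 Conventions

Functions on $[0,\infty)$ are extended by zero to $\mathbb R$, and $H=1_{[0,\infty)}$. Distributions supported in $[0,\infty)$ form a commutative convolution algebra, in which $D(S*T)=DS*T$.

Let $\mathcal M$ be the subalgebra of signed Radon measures, and $\mathcal M_{ac}$ its ideal of locally integrable functions. Let $\mathcal C^j$ be the space of $C^j(\mathbb R)$ functions vanishing on $(-\infty,0]$. We use three elementary facts, for distributions $T$ and locally integrable functions $g$ supported in $[0,\infty)$.

- **(F1)** If $D^iT\in\mathcal M$ and $g$ is $C^j$ on $(-\infty,\xi)$, then $T*g$ is $C^{i+j}$ on $(-\infty,\xi)$. Indeed, $D^i(T*g)=D^iT*g$ is $C^j$ there.
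- **(F2)** If $D^{j+2}T\in\mathcal M$, then $T\in\mathcal C^j$.
- **(F3)** For finite signed measures,
$$(\mu_1*\dots*\mu_n)(\{x\})=\sum_{y_1+\dots+y_n=x}\ \prod_i\mu_i(\{y_i\}),$$
and the sum converges absolutely. Indeed, a convolution with a non-atomic factor is non-atomic.

### 2.2 The splitting

Fix $\varepsilon\in(0,1)$. Choose a smooth $\chi:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,\varepsilon/2]$ and to $0$ on $[\varepsilon,\infty)$. Put
$$\Pi_0=\chi\Pi,\qquad P=(1-\chi)\Pi,\qquad q_0=q+P(\mathbb R).$$
The measure $P$ is finite and supported in $[\varepsilon/2,\infty)$. We have
$$\Psi=\Psi_0-\tau\hat P,\tag{1}$$
with $\Psi_0$ as follows.

In (Sub) and (BV), with $f_0=\bar\Pi_0$,
$$\Psi_0(s)=\delta s+\tau q_0+\tau\!\int(1-e^{-sy})\Pi_0(dy)=\tau q_0+s\big(\delta+\tau\hat f_0(s)\big).\tag{2}$$
In (Gau) and (UV), with $b_0=b+\int_{(0,1)}y\,P(dy)$ and $f_0(x)=\int_x^\infty\bar\Pi_0(y)\,dy$,
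$$\begin{aligned}
\Psi_0(s)&=-q_0+b_0s+\tfrac12\sigma^2s^2+\int(e^{-sy}-1+sy)\Pi_0(dy)\\
&=-q_0+b_0s+s^2\big(\tfrac12\sigma^2+\hat f_0(s)\big).
\end{aligned}\tag{3}$$
In both formulas $f_0$ is integrable and supported in $[0,\varepsilon]$. Hence $\Psi_0$ is entire.

The function $\Psi_0$ belongs to the same case as $\Psi$. Let $v$ be the corresponding potential density or scale function, so that $\hat v=1/\Psi_0$. By (1) and uniqueness of Laplace transforms, $F=v+\tau v*P*F$. Iterating gives
$$F=\sum_{n\ge0}\tau^n\,v^{*(n+1)}*P^{*n}.\tag{4}$$
Since $P^{*n}$ is supported in $[n\varepsilon/2,\infty)$, on any bounded interval the remainder vanishes after finitely many steps and the sum is finite.

Integration by parts gives, for $y>0$,
$$(H*P)(y)=-(1-\chi(y))\bar\Pi(y)-\int_0^y\chi'(t)\bar\Pi(t)\,dt.$$
Therefore
$$\bar\Pi\in C^j(0,\xi)\ \Longrightarrow\ H*P\in C^j(-\infty,\xi).\tag{5}$$
The same holds with $\kappa$ and $(1-\chi)\kappa$ in place of $\Pi$ and $P$.

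**Lemma 1.** *In (Sub), (BV) and (Gau), $D^rv\in a^{-1}\mathbf e_0+\mathcal M_{ac}$. In all four cases, $Dv$ and $DF$ belong to $\mathcal M$.*

*Proof.* In the first three cases, (2) and (3) give $\Psi_0(s)=s^r(a+\hat f(s))$. On $[0,\infty)$, $f=\tau(f_0+q_0)$ if $r=1$, and $f(x)=f_0(x)+b_0-q_0x$ if $r=2$.

For large $\lambda$ we have $\int_0^\infty e^{-\lambda x}|f(x)|dx<a$. Thus $g=\sum_{n\ge1}(-1)^na^{-n-1}f^{*n}$ converges in $L^1(e^{-\lambda x}dx)$, and $s^r\hat v=a^{-1}+\hat g$. This proves the first assertion.

It follows that $Dv\in\mathcal M$ in these three cases. In (UV) this holds because $v$ is nondecreasing. By (4), $F$ is the convolution of $v$ with an element of $\mathcal M$, so $DF\in\mathcal M$. ∎

### 2.3 Small jumps do not create distant singularities

**Lemma 2.** *In all four cases, and with no regularity assumption on $\Pi$, we have $v\in C^j(2j\varepsilon,\infty)$ for every $j\ge1$.*

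*Proof.* Put $\ell(\theta)=(\log|\theta|)/(2\varepsilon)$. Constants may depend on $\varepsilon$ and $\Psi_0$. We first show that there are $c,R>0$ such that
$$|\Psi_0(t+i\theta)|\ge c|\theta|\qquad\text{for }|\theta|\ge R,\ |t|\le\ell(\theta).\tag{6}$$

By conjugation we may take $\theta$ positive and large. Let $s=t+i\theta$ with $|t|\le\ell(\theta)$. Then $|s|\le2\theta$, and $e^{|t|y}\le\theta^{1/2}$ for $0<y\le\varepsilon$. We shall find $h(\theta)\ge\theta$ such that
$$|\Psi_0(i\theta)|\ge c_1h(\theta),\qquad|\Psi_0'(s)|\le C\theta^{-1/2}h(\theta).\tag{7}$$

*Cases (Sub) and (BV).* Take $h(\theta)=\theta$. By (2) and the Riemann–Lebesgue lemma, $\Psi_0(i\theta)/(i\theta)\to\delta$. Also $|\Psi_0'(s)|\le\delta+\theta^{1/2}\int y\,\Pi_0(dy)$. This gives (7).

*Cases (Gau) and (UV).* Take
$$h(\theta)=\sigma^2\theta^2+\int\min(\theta^2y^2,\theta y)\,\Pi_0(dy).$$
Then $h(\theta)/\theta\to\infty$; in (UV) this follows from monotone convergence.

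There is $c_2\in(0,\frac12]$ with $(1-\cos z)+(z-\sin z)\ge c_2\min(z^2,z)$ for all $z>0$. Indeed, the ratio of the left side to $\min(z^2,z)$ is continuous and positive, with limits $\frac12$ at $0$ and $1$ at $\infty$. Hence, by (3),
$$\sqrt2\,|\Psi_0(i\theta)|\ge-\operatorname{Re}\Psi_0(i\theta)+\operatorname{Im}\Psi_0(i\theta)\ge c_2h(\theta)-|b_0|\theta.$$
This gives the first bound in (7). The second follows from
$$\Psi_0'(s)=b_0+\sigma^2s+\int y(1-e^{-sy})\Pi_0(dy),\qquad|1-e^{-sy}|\le2\theta^{1/2}\min(1,\theta y).$$

In all cases, integrating $\Psi_0'$ along a horizontal segment and using (7) gives
$$|\Psi_0(s)|\ge\big(c_1-C\theta^{-1/2}\ell(\theta)\big)h(\theta).$$
This proves (6).

Now let $V=H*v$. Choose $\lambda>0$ so large that $e^{-\lambda x}v(x)$ is integrable and $\Psi_0\hat v=1$ on $\operatorname{Re}s\ge\lambda$. Increase $R$ so that $\ell(R)\ge\lambda$. By (6) and Fourier inversion, for $x>0$,
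$$V(x)=\frac1{2\pi i}\int_{\operatorname{Re}s=\lambda}\frac{e^{sx}}{s\Psi_0(s)}\,ds,$$
and the integral converges absolutely.

Keep the part $|\theta|\le R$ of this line. Replace each of the two remaining half-lines by the horizontal segment joining $\lambda\pm iR$ to $-\ell(R)\pm iR$, together with the curve $s=-\ell(\theta)+i\theta$, $\pm\theta\ge R$. By (6), no pole is crossed. The connecting segments at heights $\pm Y$ contribute $O(Y^{-2}\log Y)$, which tends to $0$. So Cauchy's theorem shows that the integral is unchanged.

The bounded part of the new contour contributes an entire function of $x$. On the two curves, $|e^{sx}|=|\theta|^{-x/(2\varepsilon)}$. There, the $x$-derivatives of the integrand of order at most $j+1$ are
$$O\big(|\theta|^{\,j-1-x/(2\varepsilon)}\big).$$
This bound is integrable, locally uniformly in $x>2j\varepsilon$. Hence $V\in C^{j+1}(2j\varepsilon,\infty)$, and $v=V'$ is $C^j$ there. ∎

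## 3. Proof of Theorem 2

If $D^j\nu$ is a measure on an interval, then $D^i\nu$ is a locally bounded function there for every $0\le i<j$. The sets $\{\rho\ge j\}$ are open, so $\rho$ is lower semicontinuous on $(0,\infty)$.

**Step 1: the hypothesis holds near $x$.** We claim that there is $d\in(0,x)$ such that
$$\text{every decomposition of every point of }[x-d,x+d]\text{ has weight at least }m.\tag{8}$$

Otherwise there is a sequence of tuples of weight less than $m$ whose sums tend to $x$. The weight of a tuple is at least its length. So along a subsequence the length is constant and every coordinate converges.

Delete the coordinates that tend to $0$. The limits of the others form a decomposition of $x$. Deleting coordinates lowers the weight, and $\rho$ is lower semicontinuous. Hence this decomposition has weight less than $m$, a contradiction.

Put $\eta=d/(2m+2)$, and use the splitting of §2.2 with $\varepsilon<\min(1,\eta/(4m))$. Then
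$$\text{all entries of a decomposition of }x\text{ of weight }m\text{ exceed }\varepsilon.\tag{9}$$
Indeed, an entry of size at most $\varepsilon$ cannot be the only entry, since $\varepsilon<d<x$. Deleting it would give a tuple that violates (8).

**Step 2: removal of $C^m$ terms.** Write $P=A+B$, where $A=(1-\chi)\nu$ and $B=(1-\chi)\kappa$. By (5), $H*B\in\mathcal C^{m-2r+1}$. By Lemma 1, $D^{2r}(v*v)\in\mathcal M$. So (F1) gives
$$v*v*B=D(v*v)*(H*B)\in\mathcal C^m.$$
For $n\ge1$, the difference $P^{*n}-A^{*n}$ is the convolution of $B$ with a measure. Replacing $P$ by $A$ in (4) therefore changes the sum by an element of $\mathcal C^m$.

Next let $z=\zeta v$, where $\zeta$ is smooth, equal to $1$ on $(-\infty,\eta/2]$ and to $0$ on $[\eta,\infty)$. Since $2m\varepsilon<\eta/2$, Lemma 2 gives $v-z\in\mathcal C^m$. As $m\ge r$, Lemma 1 then gives
$$D^rz\in a^{-1}\mathbf e_0+\mathcal M_{ac},\qquad\operatorname{supp}z\subset[0,\eta].\tag{10}$$
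The difference $v^{*(n+1)}-z^{*(n+1)}$ is the convolution of $v-z$ with a measure. Hence
$$F-\sum_{n\ge0}\tau^nT_n\in\mathcal C^m,\qquad\text{where }T_n=z^{*(n+1)}*A^{*n}.\tag{11}$$

Let $I=(x-d/4,x+d/4)$. The term $T_0=z$ vanishes on $I$. If $r(n+1)\ge m+2$, then $T_n\in\mathcal C^m$ by (10) and (F2), and no tuple of length $n$ has weight $m$. It remains to consider the finitely many $n\ge1$ with
$$p:=m+1-r(n+1)\ge0.$$
For a tuple of such a length $n$, we have $w(\mathbf y)-m=\sum_i\rho(y_i)-p$.

**Step 3: the convolution powers of $A$.** Fix such an $n$. We claim that $D^pA^{*n}$ is a measure on $(x-d,x+d)$, and that its mass at $x$ is the absolutely convergent sum
$$S_n=\sum_{\substack{y_1+\dots+y_n=x\\ w(\mathbf y)=m}}\ \prod_i\Delta(y_i).$$

Consider the compact set
$$K=\Big\{\mathbf y\in[\varepsilon/2,\infty)^n:\ \Big|\sum_iy_i-x\Big|\le d\Big\}.$$
By (8), $\sum_i\rho(y_i)\ge p$ on $K$. So every point of $K$ lies in an open box $N_1\times\dots\times N_n$ with the following property: there are integers $p_i\ge0$ with sum $p$ such that $D^{p_i}\nu$ is a measure on $N_i$ for each $i$. By compactness, every set of sufficiently small diameter that meets $K$ lies in one such box.

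Write $1-\chi=\sum_l\phi_l$ as a locally finite sum of nonnegative smooth functions, with compact supports in $[\varepsilon/2,\infty)$ of sufficiently small diameter. Then
$$A^{*n}=\sum_{l_1,\dots,l_n}(\phi_{l_1}\nu)*\dots*(\phi_{l_n}\nu).$$
On $(x-d,x+d)$, only the finitely many terms for which $\prod_i\operatorname{supp}\phi_{l_i}$ meets $K$ can contribute.

Fix such a term, and choose a box containing $\prod_i\operatorname{supp}\phi_{l_i}$, with its integers $p_i$. The $p$th derivative of the term is $\mu_1*\dots*\mu_n$, where $\mu_i=D^{p_i}(\phi_{l_i}\nu)$. By Leibniz's rule, $\mu_i$ equals $\phi_{l_i}D^{p_i}\nu$ plus an integrable function. In particular, $\mu_i$ is a finite measure. For $y\in N_i$ we have $\rho(y)\ge p_i$, and
$$\mu_i(\{y\})=\begin{cases}\phi_{l_i}(y)\Delta(y)&\text{if }\rho(y)=p_i,\\0&\text{if }\rho(y)>p_i.\end{cases}$$

Within the box, $\rho(y_i)=p_i$ holds for all $i$ exactly when $w(\mathbf y)=m$. By (F3), the mass of $\mu_1*\dots*\mu_n$ at $x$ is therefore the absolutely convergent sum
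$$\sum_{\substack{y_1+\dots+y_n=x\\ w(\mathbf y)=m}}\ \prod_i\phi_{l_i}(y_i)\Delta(y_i).$$
Now sum over the finitely many contributing indices $(l_1,\dots,l_n)$. For each tuple that occurs, (9) gives $\sum_l\phi_l(y_i)=1$. This proves the claim.

**Step 4: conclusion.** For the values of $n$ in Step 3 we have $(n+1)\eta\le d/2$. By (10),
$$(D^rz)^{*(n+1)}=a^{-n-1}\mathbf e_0+g_n,$$
where $g_n$ is integrable and supported in $[0,d/2]$. Thus
$$D^{m+1}T_n=a^{-n-1}D^pA^{*n}+g_n*D^pA^{*n}.$$
On $I$, the last convolution involves $D^pA^{*n}$ only on a compact subset of $(x-d,x+d)$. By Step 3, that convolution is therefore an integrable function on $I$. So $D^{m+1}T_n$ is a measure on $I$ with mass $a^{-n-1}S_n$ at $x$.

Let $F_2$ be the sum of $\tau^nT_n$ over these $n$. By (11), $F_1=F-F_2$ is $C^m$ on $I$. Moreover $D^{m+1}F_2$ is a measure on $I$ with mass $J_m(x)$ at $x$.

Finally, $D^mF_2$ is a function of locally bounded variation on $I$, with jump $J_m(x)$ at $x$. Its primitive $F_2^{(m-1)}$ is continuous, and the one-sided derivatives of that primitive are the one-sided limits of $D^mF_2$. The remaining assertions follow. ∎

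## 4. Proof of Theorem 1

We prove the general statement; in (Sub), $m_k=k$. Apply Theorem 2 with $\nu=\Pi_{\rm at}$, $\kappa=\Pi_c$ and $m=m_k$. The hypothesis on $\kappa$ holds because $m_k-2r+1=r(k-1)$.

If $y\in\overline G$, every neighbourhood of $y$ contains an atom. So $\rho(y)=0$ and $\Delta(y)=\Pi(\{y\})$. If $y\notin\overline G$, then $\nu$ vanishes near $y$ and $\rho(y)=\infty$. Thus a tuple of length $n$ has weight $m_n$ if all its entries lie in $\overline G$, and infinite weight otherwise.

Suppose first that $x\notin\overline{G_{k-1}}$. Any sum of between $1$ and $k-1$ elements of $\overline G$ lies in $\overline{G_{k-1}}$. Hence every decomposition of $x$ has weight at least $m_k$. By Theorem 2, $F$ is $C^{m_k-1}$ near $x$ and
$$[F^{(m_k)}](x)=\frac{\tau^k}{a^{k+1}}\sum_{y_1+\dots+y_k=x}\ \prod_i\Pi(\{y_i\})=\frac{\tau^k}{a^{k+1}}\,\Pi_{\rm at}^{*k}(\{x\}).$$
Since $x\notin G_{k-1}$, this is nonzero exactly when $x\in G_k$. In particular, the theorem holds for $k=1$.

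Now let $k\ge2$ and $x\in\overline{G_{k-1}}$. By induction on $k$, $F$ is not $m_{k-1}$ times differentiable at any point of $G_{k-1}$. Every neighbourhood of $x$ contains such a point, and $m_{k-1}\le m_k-1$. So $F$ is not $m_k$ times differentiable at $x$. ∎

**Sharpness of the hypothesis on $\Pi_c$.** For $k\ge2$, the condition $\bar\Pi_c\in C^{k-1}$ cannot be weakened to $\bar\Pi_c\in C^{k-2}$. In (Sub), take $\delta=1$ and
$$\Pi(dy)=\mathbf e_1(dy)+\varphi(y)\Big(1-\frac{(y-k)^{k-2}}{(k-2)!}1_{\{y>k\}}\Big)dy,$$
where $\varphi\ge0$ is smooth, supported in $[k-\frac12,k+\frac12]$, and equal to $1$ near $k$. Then $\bar\Pi_c\in C^{k-2}$.

With $\nu=\Pi$ we have $\rho(1)=0$, $\Delta(1)=1$, $\rho(k)=k-1$ and $\Delta(k)=-1$, while $\rho=\infty$ elsewhere. The only decompositions of $k$ of finite weight are $(1,\dots,1)$ and $(k)$, and both have weight $k$. So $J_k(k)=1-1=0$. By Theorem 2, $u$ is $k$ times differentiable at the point $k$, although $k\in G_k$.

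## 5. Proof of Theorem 3

Put $r_-=r_+=r$ in (Sub), (BV) and (Gau). Put $r_-=1$ and $r_+=2$ in (UV). Parts 1–3 amount to the two implications
$$\bar\Pi\in C^k(0,\xi)\ \Longrightarrow\ F\in C^{k+2r_--1}(0,\xi),\tag{12}$$
$$F\in C^{k+2r_+-1}(0,\xi)\ \Longrightarrow\ \bar\Pi\in C^k(0,\xi).\tag{13}$$

### 5.1 Proof of (12)

Let $m=k+2r_--1$. By (4),
$$F-v=\tau\,D(v*v)*(H*P)*M,\qquad M=\sum_{n\ge0}(\tau v*P)^{*n}\in\mathcal M.$$
Lemma 1 gives $D^{2r_-}(v*v)\in\mathcal M$. So (5) and (F1) show that $F-v$ is $C^m$ on $(-\infty,\xi)$. By Lemma 2, $F$ is $C^m$ on $(2m\varepsilon,\xi)$. Since $F$ does not depend on $\varepsilon$, we may let $\varepsilon\downarrow0$.

### 5.2 Proof of (13)

By (2) and (3), $\Psi_0$ is the Laplace transform of a distribution $L=\sum_{i=0}^{r_+}D^i\mu_i$, where the $\mu_i$ are finite signed measures on $[0,\varepsilon]$. Squaring $\Psi_0=\Psi+\tau\hat P$ and dividing by $\Psi$ gives
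$$\Psi_0^2/\Psi=\Psi_0+\tau\hat P+\hat P^2/\Psi.$$
Hence
$$\tau P=L*L*F-L-P*P*F.\tag{14}$$

We argue by induction on $k$. Assume that $F\in C^{k+2r_+-1}(0,\xi)$. We check that, on $(2\varepsilon,\xi)$, each term on the right of (14) is the distributional derivative of a $C^k$ function.

- The distribution $L$ vanishes there.
- We have $L*L*F=\sum_{i=0}^{2r_+}D^i(\tilde\mu_i*F)$ for finite measures $\tilde\mu_i$ on $[0,2\varepsilon]$. Each $\tilde\mu_i*F$ is $C^{k+2r_+-1}$ on $(2\varepsilon,\xi)$. So each summand has a $C^k$ primitive there.
- The term $P*P*F$ has the primitive $(H*P)*P*F$. If $k=0$, this primitive is continuous, because $P*P*F$ is locally integrable. If $k\ge1$, the induction hypothesis gives $\bar\Pi\in C^{k-1}(0,\xi)$. Since $DF\in\mathcal M$, (5) and (F1) show that the primitive is $C^k$ on $(-\infty,\xi)$.

On $(2\varepsilon,\xi)$ we have $P=-D\bar\Pi$. So $\bar\Pi$ agrees there with a $C^k$ function almost everywhere, and hence everywhere by right-continuity. Letting $\varepsilon\downarrow0$ proves (13).

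### 5.3 Proof of part 4

We use the following observation. Let $\omega\ge0$ and $\alpha>0$, and let $E$ be an entire function of two variables with $E(0,0)\ne0$. Put $g(x)=x^\omega E(x,x^\alpha)$ for $x>0$ and $g(x)=0$ for $x\le0$. Then $g$ is smooth away from $0$, and for integers $j\ge0$,
$$g\in C^j(\mathbb R)\iff\omega>j.\tag{15}$$
Indeed, $g^{(i)}(x)=O(x^{\omega-i})$ as $x\downarrow0$, which gives sufficiency. Conversely, $g\in C^j(\mathbb R)$ forces $g(x)=o(x^j)$ as $x\downarrow0$.

Let $1<\alpha<2$ and $\gamma\ge0$. Let $\mu$ be the law of $1+Z$, where $Z$ is a gamma variable with shape $\gamma$ and rate $1$, and $Z=0$ if $\gamma=0$. From a spectrally negative $\alpha$-stable process subtract an independent compound Poisson process with Lévy measure $\mu$. The result is a (UV) process with
$$\Pi(dy)=\frac{y^{-1-\alpha}}{\Gamma(-\alpha)}\,dy+\mu(dy),\qquad\Psi(s)=s^\alpha-1-q+e^{-s}(1+s)^{-\gamma}.$$
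Applying (15) to the distribution function of $Z$ gives
$$\bar\Pi\in C^k(0,\infty)\iff\gamma>k.\tag{16}$$

The derivation of (4) applies with $\mu$ in place of $P$, and with the $(1+q)$-scale function of the stable process in place of $v$. It gives the locally finite sum
$$W(x)=\sum_{n\ge0}(-1)^nw_n(x-n),\qquad\hat w_n(s)=(1+s)^{-n\gamma}(s^\alpha-1-q)^{-n-1}.$$
Put $\omega_n=(n+1)\alpha+n\gamma-1$. For large $s$, two binomial expansions give
$$\hat w_n(s)=\sum_{i,j\ge0}c_{n,i,j}\,s^{-\omega_n-1-i-\alpha j},\qquad c_{n,0,0}=1,\quad|c_{n,i,j}|\le C_n^{\,i+j}.$$
The series converges absolutely and can be inverted term by term. Thus $w_n(x)=x^{\omega_n}E_n(x,x^\alpha)$ for $x>0$, where
$$E_n(z_1,z_2)=\sum_{i,j\ge0}\frac{c_{n,i,j}\,z_1^iz_2^j}{\Gamma(\omega_n+1+i+\alpha j)}$$
is entire and nonzero at the origin.

It follows that $W$ is smooth away from the integers. Near an integer $n\ge1$, every term except the $n$th is smooth. By (15), $W$ is $C^j$ near $n$ exactly when $\omega_n>j$. Since $\omega_n$ increases with $n$,
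$$W\in C^{k+2}(0,\infty)\iff\omega_1>k+2\iff\gamma>k+3-2\alpha.\tag{17}$$

Now compare (16) and (17).

- For $\alpha=\frac54$ and $\gamma=k+\frac14$, we have $\bar\Pi\in C^k(0,\infty)$ and $W\notin C^{k+2}(0,\infty)$.
- For $\alpha=\frac74$ and $\gamma=k$, we have $W\in C^{k+2}(0,\infty)$ and $\bar\Pi\notin C^k(0,\infty)$.

This completes the proof of Theorem 3. ∎

## 6. Proof of Theorem 4

We use the classical fact that $u_\infty=\lim_{x\to\infty}u(x)$ exists, whether or not the mean is finite. It holds because $\delta u$ is a standard $p$-function, and every standard $p$-function has a limit at infinity [5, Ch. 3]. If $q>0$, then $\int_0^\infty u=1/q$, so $u_\infty=0$. Thus $qu_\infty=0$ for every $q\ge0$.

Theorem 2, with $m=1$ and $\kappa=0$, applies at every $x>0$. It shows that $u$ is locally Lipschitz on $(0,\infty)$ and has one-sided derivatives everywhere. In particular $M_n=\operatorname{ess\,sup}_{[n,n+1]}|u'|$ is finite for $n\ge1$.

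Choose $\varepsilon\in(0,1)$ so small that $\int f_0=\int y\,\Pi_0(dy)\le\delta/3$. By (1), $\Psi_0\hat u=1+\hat P\hat u$. Using (2), we obtain
$$\delta u'(x)+\int_0^\varepsilon u'(x-y)f_0(y)\,dy=(P*u)(x)-q_0u(x)\qquad\text{for a.e. }x>1.$$
By bounded convergence, the right side tends to $(P(\mathbb R)-q_0)u_\infty=-qu_\infty=0$. Therefore
$$M_n\le\tfrac13(M_{n-1}+M_n)+o(1),$$
that is, $M_n\le\frac12M_{n-1}+o(1)$. Hence $M_n\to0$. Since $M_n$ is a Lipschitz constant for $u$ on $[n,n+1]$, both one-sided derivatives tend to $0$. ∎

## References

1. A. Behme, D. Oechsler and R. L. Schilling, *On $q$-scale functions of spectrally negative Lévy processes*, Adv. Appl. Probab. 55 (2023). arXiv:2109.09359.
2. J. Bertoin, *Lévy Processes*, Cambridge University Press, 1996.
3. T. Chan, A. E. Kyprianou and M. Savov, *Smoothness of scale functions for spectrally negative Lévy processes*, Probab. Theory Related Fields 150 (2011), 691–708. arXiv:0903.1467.
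4. L. Döring and M. Savov, *(Non)differentiability and asymptotics for potential densities of subordinators*, Electron. J. Probab. 16 (2011), 470–503. arXiv:1106.5680.
5. J. F. C. Kingman, *Regenerative Phenomena*, Wiley, 1972.
6. A. Kuznetsov, A. E. Kyprianou and V. Rivero, *The theory of scale functions for spectrally negative Lévy processes*, in Lévy Matters II, Lecture Notes in Math. 2061, Springer, 2012. arXiv:1104.1280.
7. A. Pazy, *Semigroups of Linear Operators and Applications to Partial Differential Equations*, Springer, 1983.
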